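\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[square,comma]{natbib}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ax}{Axiom}
\newtheorem{example}{Example}
\newtheorem*{ass*}{Assumption}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{debreu}{Debreu's Theorem}

\begin{document}
\title[]{A Short Proof of the Representation Theorem for Categorical Thinking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ellis and Masatlioglu characterize the categorical thinking model by four axioms on a family of reference-dependent preferences. We give a short proof that imports only Debreu's additive representation theorem on a box. One formula, the measure of the lower contour set, compares all categories at once. The argument needs neither completeness of the revealed within-category ranking nor the local-to-global theorem of Chateauneuf and Wakker, and it shows that one axiom is redundant. Two examples delimit the statement: category utilities need not extend to the whole space, and the continuity required of categories cannot be weakened to Hausdorff continuity without a further condition.
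\end{abstract}
\maketitle

\begin{quote}
``\textit{Contrary to what has sometimes been thought, local additive representability does not imply global additive representability.}''
--\cite{CW}
\end{quote}

\section{Introduction}

A shopper who expected to pay \$20 counts a price of \$15 as a gain. Had she expected \$10, she would count it as a loss. A traveler notices the comfort of a flight on one website and its fare on another. In each case, the context puts an alternative into a class, and the class determines how its attributes are weighed. \cite{EM}, henceforth EM, formalize this idea as the Categorical Thinking Model (CTM). Their main result, Theorem 1, characterizes increasing CTM by four axioms.\footnote{Statements and numbering refer to the version of arXiv:2005.05196 dated 1 February 2021.} This paper gives a simpler proof of it.

The proof in EM, which is the only one we know of, has three stages. It first argues that the transitive closure of the comparisons made within a category is continuous and complete, by modifying paths until they cross each indifference curve only once. It then applies the local-to-global theorem of \cite{CW}. Finally, it groups the categories by chains of indifferences, orders the groups, and extends a utility function one category at a time through a case analysis.

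We start from the other end. For each reference point, we value an alternative by the measure of the set of worse alternatives. This gives a continuous utility on all categories at once, and it replaces the third stage. Next, we piece together local additive utilities one coordinate at a time, which is a problem on an interval. On a connected category, the resulting additive function is a locally increasing function of the first utility, and hence an increasing one. These two steps replace the second stage. The first stage is not needed at all.

We prove the equivalence under the hypotheses that EM state, for any number $n\geq 2$ of attributes. One correction to the conclusion is unavoidable. The utility of a category is defined on the smallest box containing every alternative that ever falls in that category, because it may have no extension to the whole space (Example \ref{ex: domain}). EM's argument does not define it on a larger set either.

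We also go beyond those hypotheses. Read literally, EM's continuity requirement prevents categories from moving with the reference point, which is clearly not intended. Our proof needs only a weaker condition, tameness, that holds in their models of loss aversion, status quo bias, and salience. Some such condition is required: if categories are merely continuous in the Hausdorff distance, the theorem is false (Example \ref{ex: tame}).

Section \ref{sec: model} sets out the model. Section \ref{sec: foundation} states the axioms and the theorem and outlines the argument. Section \ref{sec: literature} discusses the work on which we draw. The appendix contains the proofs and examples.

\section{Model}\label{sec: model}

Alternatives are points of $X=\mathbb{R}^n_{++}$ with $n\geq2$, and closures are taken in $X$. Each reference point $r\in X$ comes with a complete and transitive relation $\succsim_r$ on $X$.

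A \emph{box} is a product $B=B_1\times\dots\times B_n\subset X$ of non-empty open intervals, so $X$ itself is a box. A function on a box is \emph{additive} if it has the form $\sum_i u_i(x_i)$ with every $u_i$ continuous and strictly increasing. A function or relation is \emph{strictly monotone} if it ranks $x$ strictly above $y$ whenever $x\geq y$ and $x\neq y$.

\subsection{Categorical Thinking Model}

\begin{defn}
A \emph{category function} is a list $\mathcal{K}=(K^1,\dots,K^m)$ of maps from $X$ to $2^X$ such that, for every $r$, the sets $K^k(r)$ are non-empty, regular open, and pairwise disjoint, each has a connected closure, and their union $D_r$ is dense. It is \emph{hemicontinuous} if each $K^k$ is an upper and lower hemicontinuous correspondence.
\end{defn}

Write $E^k=\bigcup_r K^k(r)$, and let $X^k$ be the smallest box containing $E^k$. When $E^k$ is connected, $X^k$ is the product of its coordinate projections.

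\begin{defn}\label{def: CTM}
The family $\{\succsim_r\}_{r\in X}$ conforms to \emph{increasing CTM} under $\mathcal{K}$ if there are additive functions $U^k:X^k\to\mathbb{R}$ and continuous, strictly increasing transformations $U^k(\cdot|r)=\phi^k_r\circ U^k$ such that
\[
x\succsim_r y\iff U^k(x|r)\geq U^l(y|r)
\]
for all $r$, $k$, $l$, all $x\in K^k(r)$, and all $y\in K^l(r)$.
\end{defn}

\subsubsection*{Remarks on the model}
EM write $X$ in place of $X^k$ in Definition \ref{def: CTM}. The two definitions coincide when every $E^k$ equals $X$, and values outside $E^k$ never enter a comparison.

EM also make hemicontinuity part of the definition of a category function. Because the sets $K^k(r)$ are open, this forces them to be independent of $r$, as we verify in the proof of Theorem \ref{thm: main}. The next condition allows them to move.

\begin{defn}
A category function is \emph{tame} if, for every $k$ and $r$, either $K^k(r)$ is connected or its closure lies in a box contained in $E^k$.
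\end{defn}

The second alternative holds whenever $E^k=X$. EM observe that this is so in each of their models other than prototype theory. In that model, categories are star-shaped about the prototypes, and hence connected, whenever distance is measured by a norm, as it is in their illustration.

\section{Behavioral Foundation for CTM}\label{sec: foundation}

The axioms and the structural assumption below are those of EM. Write $x\succsim^k y$ if $x,y\in K^k(r)$ and $x\succsim_r y$ for some $r$. Let $\succsim^{k*}$ be the transitive closure of $\succsim^k$. As usual, $\succ$ and $\sim$ denote asymmetric and symmetric parts. The first axiom excludes cycles within a category.

\begin{ax}[Weak Reference Irrelevance]\label{ax: WRI}
There is no cycle $x^1\succsim^k\dots\succsim^k x^M\succ^k x^1$.
\end{ax}

The second is the usual condition for additivity, imposed one category at a time.

\begin{ax}[Category Cancellation]\label{ax: cancel}
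The following holds whenever all the alternatives named lie in a single $K^k(r)$. For $n=2$: if $(x_1,z_2)\succsim_r(z_1,y_2)$ and $(z_1,x_2)\succsim_r(y_1,z_2)$, then $(x_1,x_2)\succsim_r(y_1,y_2)$. For $n\geq3$ and any set $P$ of coordinates: if $(x_P,z_{-P})\succsim_r(y_P,z_{-P})$, then $(x_P,z'_{-P})\succsim_r(y_P,z'_{-P})$.
\end{ax}

The third implies, in particular, that $\succsim_r$ is strictly monotone on each $K^k(r)$.

\begin{ax}[Category Monotonicity]\label{ax: mono}
If $x\geq y$ and $x\neq y$, then $y\succsim^{k*}x$ holds for no $k$.
\end{ax}

For the last, fix $r$ and $x\in D_r$, and put
\[
UC_k(x)=\{y\in K^k(r):y\succ_r x\},\qquad LC_k(x)=\{y\in K^k(r):x\succ_r y\}.
\]
Say that $x$ \emph{splits} $K^k(r)$ if both sets are non-empty and their union is $K^k(r)$.

\begin{ax}[Category Continuity]\label{ax: cont}
For all $r$ and $k$, the sets $UC_k(x)$ and $LC_k(x)$ are open for every $x\in D_r$, and the set of $x\in D_r$ that split $K^k(r)$ has empty interior.
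\end{ax}

\begin{ass*}[Structure]
For each $k$, the set $E^k$, its sections $\{x\in E^k:x_i=s\}$, and its $\sim^{k*}$-classes are all connected.
\end{ass*}

\begin{thm}\label{thm: main}
Let the Structure Assumption hold, and let $\mathcal{K}$ be hemicontinuous or, more generally, tame. Then $\{\succsim_r\}_{r\in X}$ satisfies Axioms \ref{ax: WRI}--\ref{ax: cont} if and only if it conforms to increasing CTM under $\mathcal{K}$.
\end{thm}

The hemicontinuous case is Theorem 1 of EM, with the domain of $U^k$ corrected.

The proof constructs two functions and compares them. The first is
\begin{equation}\label{eq: V}
V_r(x)=\mu\{y\in D_r:x\succ_r y\},\qquad x\in D_r,
\end{equation}
where $\mu$ is a probability measure on $X$ with a positive density. It represents $\succsim_r$ on $D_r$, and it is uniformly distributed. A gap in its values on one category would therefore be filled by an open set of alternatives that split that category, which Category Continuity forbids. The second is an additive function $U^k$ that represents $\succsim^{k*}$ near each point of $E^k$. We show that $U^k$ and $V_r$ order $K^k(r)$ in the same way. Neither has a gap in its values there, so the map from one to the other extends to a continuous transformation.

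\subsection{Scope of the theorem}\label{sec: scope}

The proof yields two further facts. Neither requires $\mathcal{K}$ to be tame or continuous in any sense.

\begin{cor}\label{cor: extra}
Let $\mathcal{K}$ be any category function.
\begin{enumerate}
\item Axioms \ref{ax: mono} and \ref{ax: cont} imply Axiom \ref{ax: WRI}.
\item Under the Structure Assumption, Axioms \ref{ax: cancel}--\ref{ax: cont} imply the representation in Definition \ref{def: CTM}, provided that $\phi^k_r$ may depend on the connected component of $K^k(r)$.
\end{enumerate}
\end{cor}

The proviso in the second part cannot be dropped. In Example \ref{ex: tame}, the categories move continuously in the Hausdorff distance, the Structure Assumption and all four axioms hold, and there is no CTM representation. The relation $\succsim^{1*}$ is incomplete there, so Lemma 2 of EM also fails under this reading of continuity.

\section{Related Literature}\label{sec: literature}

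The model, the axioms, and the theorem are due to EM. The one result we import is the classical theorem of \cite{Debreu} on a product of intervals; see \citet[Theorem III.4.1]{Wakker}. EM's proof starts from it as well, to obtain local additive representations.

Additive representations on subsets of products are studied by \cite{Segal} and \cite{CW}. The connectedness conditions, and the idea of fitting local representations together through their cardinal uniqueness, come from that literature. EM use a similar matching argument on an interval to prove their Theorem 2. Our Lemmas \ref{lem: local} and \ref{lem: global}(a) amount to a short proof of the part of Chateauneuf and Wakker's Theorem 2.2 that is needed here. They are arranged so that $\succsim^{k*}$ has to be complete only on the set where we want to represent it. On $K^k(r)$, that is automatic.

Measuring lower contour sets to obtain a continuous utility is an idea of \cite{Neuefeind}; see also \cite{VW}. What we add is the observation that this particular utility turns the second clause of Category Continuity into the absence of gaps on every category.

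\appendix
\section{Proofs and Extras from Sections \ref{sec: model}--\ref{sec: foundation}}

\subsection{Proof of Theorem \ref{thm: main}}

\begin{debreu}
Let $\succsim$ be a complete, transitive, strictly monotone relation on a box. Suppose that its strict contour sets are open and that it satisfies the cancellation condition in Axiom \ref{ax: cancel} throughout the box. Then it has an additive representation $\sum_i u_i$. If $\sum_i v_i$ is another, there is $c>0$ such that $v_i-cu_i$ is constant for every $i$.
\end{debreu}

Call a set of real numbers \emph{gapless} if its closure is an interval. We use two elementary facts. First, a continuous, strictly monotone function maps open sets to open sets. Second, if a connected set is covered by open sets that meet it, then any two of them are the ends of a finite chain of them in which consecutive members intersect. We refer to the second fact as \emph{chaining}.

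Lemmas \ref{lem: agree} and \ref{lem: V} assume Axioms \ref{ax: mono} and \ref{ax: cont}.

\begin{lemma}\label{lem: agree}
The relations $\succsim_r$ and $\succsim^{k*}$ coincide on $K^k(r)$.
\end{lemma}

\begin{proof}
Let $x,y\in K^k(r)$. By definition, $x\succsim_r y$ implies $x\succsim^{k*}y$. Suppose that $x\succsim^{k*}y$ but $y\succ_r x$. The open set $UC_k(x)$ then contains some $y'\ll y$. So $y'\succsim^k x\succsim^{k*}y$, contrary to Category Monotonicity.
\end{proof}

\begin{lemma}\label{lem: V}
The function $V_r:D_r\to[0,1]$ in \eqref{eq: V} is continuous and represents $\succsim_r$ on $D_r$. Each set $V_r(K^k(r))$ is gapless.
\end{lemma}

\begin{proof}
Strict contour sets in $D_r$ are open by Category Continuity. An indifference class in $D_r$ is therefore a Borel set. By Category Monotonicity, it meets each line parallel to the first axis in at most $m$ points, so it is $\mu$-null.

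Clearly $x\succsim_r y$ implies $V_r(x)\geq V_r(y)$. If $x\succ_r y$, then the open set $\{z\in D_r:x\succ_r z\succ_r y\}$ contains every $z\ll x$ close enough to $x$. It has positive measure, so $V_r(x)>V_r(y)$.

If $x^j\to x$ in $D_r$, then every $y\in D_r$ that is not indifferent to $x$ eventually compares with $x^j$ as it does with $x$. Bounded convergence gives $V_r(x^j)\to V_r(x)$.

Finally, let $F(t)=\mu\{y\in D_r:V_r(y)<t\}$. This function is continuous because indifference classes are null. By \eqref{eq: V}, $F(t)=t$ on $V_r(D_r)$, and hence on its closure. If $V_r(K^k(r))$ is not gapless, it misses an interval $(a,b)$ whose endpoints $a<b$ lie in its closure. Every point of the open set $V_r^{-1}((a,b))$ then splits $K^k(r)$. This set is non-empty, since its measure is $F(b)-F(a)=b-a$. That contradicts Category Continuity.
\end{proof}

The next two lemmas also assume Axiom \ref{ax: cancel} and the Structure Assumption. Fix $k$, and call a box a \emph{cell} if it lies in $K^k(r)$ for some $r$. The cells cover $E^k$, and any box inside a cell is a cell.

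\begin{lemma}\label{lem: local}
There is an additive $U^k:X^k\to\mathbb{R}$ that represents $\succsim^{k*}$ on every cell.
\end{lemma}

\begin{proof}
By Lemma \ref{lem: agree} and Debreu's Theorem, $\succsim^{k*}$ has an additive representation $\sum_i u_i^B$ on each cell $B$. If cells $B$ and $C$ intersect, uniqueness on $B\cap C$ gives a single $c>0$ such that
\begin{equation}\label{eq: overlap}
u_i^C-c\,u_i^B\ \text{ is constant on }B_i\cap C_i\text{ for every }i.
\end{equation}

Say that two strictly increasing functions of one variable \emph{match at} $s$ if, near $s$, one is a positive affine transformation of the other. This is an equivalence relation. If they match at every point of an open interval, then one transformation works on the whole interval, because its two coefficients are uniquely determined and locally constant.

Fix $i$, and let the open interval $I$ be the $i$th projection of $E^k$. For $s\in I$, the cells $B$ with $s\in B_i$ meet and cover the connected section $\{x\in E^k:x_i=s\}$. By \eqref{eq: overlap} and chaining, their functions $u_i^B$ all match at $s$. Call a continuous, strictly increasing function on an open subinterval of $I$ a \emph{scale} if it matches these functions at each point $s$ of its domain. Every $u_i^B$ is a scale, and any two scales are affinely related on the intersection of their domains.

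Fix one scale. Any two scales that extend it must then coincide where both are defined, so there is a largest such extension $u_i$. Its domain $T$ is all of $I$. Otherwise an endpoint of $T$ lies in $B_i$ for some cell $B$. Then $u_i=au_i^B+b$ on $T\cap B_i$ for some $a>0$ and $b$, and this formula extends $u_i$ to a scale on the larger interval $T\cup B_i$.

Having done this for each $i$, we can write $u_i^B=a_i^Bu_i+b_i^B$ on $B_i$, with $a_i^B>0$, for every cell $B$. By \eqref{eq: overlap}, intersecting cells have the same ratios $w_i=a_i^B/a_1^B$. By chaining in $E^k$, all cells do. Take $U^k(x)=\sum_i w_iu_i(x_i)$.
\end{proof}

\begin{lemma}\label{lem: global}
The function $U^k$ represents $\succsim^{k*}$ on an open set $G\subset E^k$ in each of the following cases:
\begin{enumerate}
\item[(a)] $G$ is connected and some continuous function $V$ represents $\succsim^{k*}$ on $G$;
\item[(b)] $G$ is a box.
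\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{lem: local}, $U^k$ is locally constant on each $\sim^{k*}$-class. The class is connected, so $U^k$ is constant on it. Hence $U^k=\psi\circ V$ on $G$ for some function $\psi$ on the interval $V(G)$. On a cell $B\subset G$, both $U^k$ and $V$ represent $\succsim^{k*}$, so $\psi$ is strictly increasing on the open interval $V(B)$. These intervals cover $V(G)$, so $\psi$ is strictly increasing.

(b) Write $U^k=\sum_i U^k_i$. Join $x,y\in G$ by the path $z:[0,1]\to G$ defined by
\[
U^k_i(z_i(t))=(1-t)U^k_i(x_i)+tU^k_i(y_i).
\]
By compactness, there are $0=t_0<\dots<t_M=1$ such that each pair $z(t_{j-1}),z(t_j)$ lies in a cell. Now $U^k(z(t))$ is affine in $t$. So every step is an indifference if $U^k(x)=U^k(y)$, and every step is a strict worsening if $U^k(x)>U^k(y)$. Transitivity gives $x\sim^{k*}y$ in the first case and $x\succ^{k*}y$ in the second.
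\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
We first check that a hemicontinuous $\mathcal{K}$ is tame. As $K^l(r)$ is open, upper hemicontinuity gives $K^l(r')\subset K^l(r)$ for all $l$ and all $r'$ near $r$. Then $K^k(r)$ misses $K^l(r')$ for $l\neq k$. By density of $D_{r'}$, it lies in the interior of $cl(K^k(r'))$, which is $K^k(r')$. Thus $\mathcal{K}$ is locally constant, hence constant, and $K^k(r)=E^k$ is connected.

From now on, we assume only tameness. It makes $K^k(r)$ dense in a connected subset of $X^k$, namely itself or its closure. Therefore
\begin{equation}\label{eq: gapless}
f(K^k(r))\text{ is gapless for every continuous }f:X^k\to\mathbb{R}.
\end{equation}

\emph{Sufficiency.} Fix $k$ and $r$, and let $K=K^k(r)$. By Lemmas \ref{lem: agree} and \ref{lem: V}, $V_r$ is a continuous representation of $\succsim^{k*}$ on $K$. By Lemma \ref{lem: global}, applied to $K$ or to the box supplied by tameness, $U^k$ also represents $\succsim^{k*}$ on $K$. So $V_r=\phi\circ U^k$ on $K$ for a strictly increasing bijection $\phi$ from the open set $J=U^k(K)$ onto $V_r(K)$.

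Extend $\phi$ to the interval $(\inf J,\sup J)$ by
\[
\phi^k_r(t)=\sup\{\phi(t'):t'\in J,\ t'\leq t\}.
\]
The extension is strictly increasing because $J$ is dense in this interval, by \eqref{eq: gapless}. It has no jumps because $V_r(K)$ is gapless. It is bounded, so it can be continued with slope one past any finite endpoint. This gives a continuous, strictly increasing $\phi^k_r:\mathbb{R}\to\mathbb{R}$ with $\phi^k_r\circ U^k=V_r$ on $K^k(r)$. Since $V_r$ represents $\succsim_r$ on all of $D_r$, the family conforms to increasing CTM.

\emph{Necessity.} The function $U^k$ represents $\succsim_r$ on $K^k(r)$. So $x\succsim^{k*}y$ implies $U^k(x)\geq U^k(y)$, and $x\succ^k y$ implies $U^k(x)>U^k(y)$. This gives Axioms \ref{ax: WRI} and \ref{ax: mono}. Additivity gives Axiom \ref{ax: cancel}, and continuity of $U^k(\cdot|r)$ makes $UC_k(x)$ and $LC_k(x)$ open.

Suppose that the set of alternatives that split $K^k(r)$ has non-empty interior. It then contains a box $B$ inside some $K^l(r)$. The set $U^k(K^k(r)|r)$ misses the open interval $U^l(B|r)$ and has points on both sides of it. This contradicts \eqref{eq: gapless}.
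\end{proof}

\subsection{Proof of Corollary \ref{cor: extra}}

For (1), suppose that $x\succsim^{k*}y$ and $y\succ^k x$. The latter puts $x$ and $y$ in a common $K^k(r)$. Lemma \ref{lem: agree} then gives $x\succsim^k y$, a contradiction.

For (2), let $G$ be a component of $K^k(r)$. It is open and connected, so Lemma \ref{lem: global}(a) applies with $V=V_r$, and both $U^k(G)$ and $V_r(G)$ are intervals. The sufficiency argument thus applies with $G$ in place of $K$. \hfill\qedsymbol

\subsection{Examples}

\begin{example}[$U^k$ need not extend to $X$]\label{ex: domain}
Let $n=2$. For every $r$, let $K^1(r)=\{x:x_1<1\}$ and $K^2(r)=\{x:x_1>1\}$. Let $\succsim_r$ be represented by $(x_1-1)/x_2$ for $x_1\leq1$ and by $(x_1-1)x_2$ for $x_1\geq1$.

The categories are constant boxes, and the indifference classes in them are graphs of continuous functions on intervals. So $\mathcal{K}$ is hemicontinuous and the Structure Assumption holds. Definition \ref{def: CTM} holds with
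\[
U^1(x)=\log x_2-\log(1-x_1),\qquad U^2(x)=\log x_2+\log(x_1-1),
\]
$\phi^1_r(t)=-e^{-t}$, and $\phi^2_r(t)=e^t$. Hence the axioms hold.

Suppose that an additive function $u_1+u_2$ on all of $X$ represented $\succsim_r$ on $K^2(r)$. Since $(1+2t,1)\sim_r(1+t,2)$, we would have
\[
u_1(1+2t)-u_1(1+t)=u_2(2)-u_2(1)>0\quad\text{for all }t>0.
\]
This contradicts continuity of $u_1$ at $1$.
\end{example}

\begin{example}[Hausdorff continuity cannot replace tameness]\label{ex: tame}
Let $n=m=2$ and $p=(2,2)$. For $\theta\in[\pi/2,7\pi/4]$, define the open sector
\[
S_\theta=\{p+\rho(\cos\alpha,\sin\alpha):0<\rho<1,\ \theta<\alpha<\theta+\pi/4\}.
\]
Put $A=S_{\pi/2}$ and $A'=S_{7\pi/4}$, and fix $a\in A$.

\emph{Categories.} Let $t$ be the point of $[1,4]$ nearest to $r_1$, and set
\[
K^1(r)=\begin{cases}
a+\frac t2(A-a)&\text{if }1\leq t\leq2,\\
S_{\pi/2+5\pi(t-2)/4}&\text{if }2\leq t\leq3,\\
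A'\cup\big(p+(t-3)(A-p)\big)&\text{if }3<t\leq4.
\end{cases}
\]
Thus the category grows to $A$, rotates about $p$ to $A'$, and then grows a new copy of $A$ out of $p$. Let $K^2(r)=X\setminus cl(K^1(r))$. Both sets are regular open, have connected closures, and vary continuously in the Hausdorff distance. The set $E^1$ is the open unit disc about $p$ with the quadrant $\{x:x\geq p\}$ removed. Also $E^2=X$, because the closures of $K^1(r)$ at $t=1$ and $t=3$ are disjoint. Both $E^1$ and $E^2$ are connected and have connected sections.

\emph{Preferences.} Write $s(x)=x_1+x_2$. The part of $E^1$ where $s\geq4$ consists of a piece $N\supset A$, where $x_2>2$, and a piece $N'\supset A'$, where $x_1>2$. Let $W=s+1$ on $N$ and $W=s$ on the rest of $E^1$. Then $W\geq5$ on $N$, $4\leq W<5$ on $N'$, and $W<4$ elsewhere. The function $W$ is strictly monotone on $E^1$, and its level sets are line segments. Let $\succsim_r$ rank $K^1(r)$ by $W$, rank the rest of $X$ by $s$, and place all of $K^1(r)$ above the rest.

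\emph{The hypotheses hold.} Comparisons in category 1 always follow $W$, and those in category 2 always follow $s$. This gives Axioms \ref{ax: WRI} and \ref{ax: mono}. By chaining along segments, the $\sim^{1*}$-classes and $\sim^{2*}$-classes are exactly the level sets of $W$ and $s$. So the Structure Assumption holds.

No $S_\theta$ meets both $N$ and $N'$, so for $t\leq3$ the functions $W$ and $s$ order $K^1(r)$ identically. For $t>3$, we have $W(x)=x_1+x_2+\mathbf{1}\{x_2>2\}$ on $K^1(r)$. This is continuous there and is a sum of functions of one coordinate. Axiom \ref{ax: cancel} and the openness in Axiom \ref{ax: cont} follow. No alternative splits a category, since it is indifferent to itself and lies above or below the whole of the other category.

\emph{There is no representation.} Take $t=4$, so that $K^1(r)=A\cup A'$, and choose $y\succ_r y'$ in $A'$. Every point of $A$ is better than $y$, and points of $A'$ near $p$ are worse than $y'$. Any category utility $U^1$ would be continuous at $p\in X^1=(1,3)^2$. Approaching $p$ through $A$ and through $A'$ gives
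\[
U^1(p)\geq U^1(y)>U^1(y')\geq U^1(p),
\]
which is impossible.

Finally, no $K^1(r)$ meets both $\{W=5\}$ and $N'$. A descending $\succsim^1$-chain that starts in $\{W=5\}$ therefore stays in $\{W=5\}\cup\{W<4\}$. So the points $(\frac32,\frac52)$ and $(\frac52,\frac32)$, where $W$ equals $5$ and $4$, are not comparable under $\succsim^{1*}$.
\end{example}

\end{document}
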